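\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{The Size of the Smallest Polyhedral Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponent in Brehm's problem on polyhedral maps with few edges. A map is polyhedral when its faces are bounded by cycles and any two of them meet in a vertex, in an edge, or not at all. For closed surfaces of Euler characteristic $\chi\to-\infty$, orientable or not, we prove that the least number of edges of a polyhedral map is
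$$
|\chi|+|\chi|^{2/3+o(1)}.
$$
The lower bound is Brehm's. For the upper bound we show that the smallest polyhedral map whose faces are all $k$-gons and whose vertices all have degree $k$ has $k^{2+o(1)}$ vertices. The maps come from covers of a quadrangulation with eight vertices, whose edges are labeled by points on a cone over a finite field.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In 1990, Ulrich Brehm contributed a paper to a volume in honor of Gerhard Ringel \cite{Brehm1990}. Its subject was the following question.

\begin{center}
\begin{minipage}{0.74\textwidth}
\centering\itshape
How few edges are needed to divide a given closed surface into polygons, if two polygons may share only a single vertex or a single edge?
\end{minipage}
\end{center}

Such a division is called a \emph{polyhedral map}. We write $E(\Sigma)$ for the least number of edges of a polyhedral map on the surface $\Sigma$. A map with $f_0$ vertices and $f_2$ faces on a surface of Euler characteristic $\chi<0$ has $|\chi|+f_0+f_2$ edges, so the problem is to make $f_0$ and $f_2$ small simultaneously.

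Either number alone can be as small as $O(|\chi|^{1/2})$. This follows from the minimal triangulations found by Ringel in 1955 \cite{Ringel1955} and by Jungerman and Ringel in 1980 \cite{JungermanRingel1980}, and from their duals. In these maps, however, the other number is linear in $|\chi|$. Brehm's counting bound shows that $f_0+f_2$ is always at least of order $|\chi|^{2/3}$.

Exact answers are known for some small surfaces, and are surveyed by Brehm and Schulte \cite{BrehmSchulte2017}. Brehm found edge-minimal maps with $40$ and $78$ edges on the orientable surfaces with $\chi=-8$ and $\chi=-26$. In 2002, Brehm, Datta and Nilakantan showed that the nonorientable surface with $\chi=-8$ needs more than $40$ edges \cite{BDN2002}, and in 2003 Nilakantan showed that $\chi=-25$ needs more than $75$ \cite{Nilakantan2003}.

Both of Brehm's examples are \emph{$\{k,k\}$-equivelar}, meaning that every face is a $k$-gon and every vertex has degree $k$. Following Datta \cite{Datta2005}, let $\alpha(k)$ be the least number of vertices of a $\{k,k\}$-equivelar polyhedral map. Counting gives $\alpha(k)\geq(k-1)^2$, with equality for $k\leq5$, while $\alpha(6)=26$. Datta constructed examples for every $k$, giving $\alpha(k)=O(3^{k/2})$. When $k+1$ is a prime power congruent to $1$ modulo $4$, Eppstein, Kuperberg and Ziegler obtained examples with $O(k^5)$ vertices as random covers of Heffter's maps \cite{EKZ2003}. On the surfaces that occur, this gives $f_0+f_2=O(|\chi|^{5/6})$. We know of no smaller exponent in the literature. We show that the lower bound has the correct exponent in both problems.

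\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $C$ such that every closed surface $\Sigma$ of Euler characteristic $\chi\leq-2$ satisfies
$$
2\bigl(2|\chi|\bigr)^{2/3}\ \leq\ E(\Sigma)-|\chi|\ \leq\ |\chi|^{2/3}\exp\bigl(C(\log|\chi|)^{2/3}\bigr).
$$
\end{theorem}

\begin{theorem}[Equivelar maps]\label{thm:equivelar}
There is an absolute constant $C$ such that, for every sufficiently large $k$, some orientable $\{k,k\}$-equivelar polyhedral map has at most $k^2\exp\bigl(C(\log k)^{2/3}\bigr)$ vertices. Hence $\alpha(k)=k^{2+o(1)}$.
\end{theorem}

We do not determine the subpolynomial factors. Replacing either of them by a constant would disprove the $4$-cycle case of a conjecture of Solymosi, as we show in Section~\ref{sec:further}.

The construction works with the vertex--face incidence graph. A polyhedral map is equivalent to a bipartite quadrangulation in which every $4$-cycle bounds a face, and we need such a quadrangulation with $n$ vertices and $n^{3/2-o(1)}$ edges. Graphs of this density with few $4$-cycles can be obtained by Ruzsa's method \cite{Ruzsa1993}, which combines a parabola over a finite field with Behrend's progression-free sets \cite{Behrend1946}. Haymaker, Tait and Timmons \cite{HTT2024} explain that the method needs certain products of coefficients to be perfect squares or quadratic non-residues. We meet this requirement by making all of our weights squares.

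The new difficulty is topological. Ruzsa's method supplies many separate configurations of bounded size, whereas the quadrilaterals around a vertex of a surface must form one long cycle. We use a four-term relation that involves two consecutive terms of a sequence $t_0,t_1,\ldots$, and chain these relations along the whole sequence. Chains of four-term relations are also used by Metzger and Ulrigg to quadrangulate bipartite Kneser graphs \cite{MetzgerUlrigg2026}, where nonfacial $4$-cycles are allowed. To exclude them, we let the sequence follow a Gray code whose digits lie in a Behrend set. After a greedy choice of a few more digits, every unwanted $4$-cycle is confined to a single link of the chain. One fixed finite group then removes all of these at once.

Section~\ref{sec:defs} contains the lower bound and the translation to quadrangulations. Section~\ref{sec:base} builds the base quadrangulation, Section~\ref{sec:sequence} the sequence, and Section~\ref{sec:cone} the cover. Section~\ref{sec:assembly} passes to all degrees and all surfaces and proves the two theorems. Section~\ref{sec:further} discusses what remains open.

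\section{Definitions and preliminaries}\label{sec:defs}

All surfaces are closed and connected, and the \emph{Euler genus} of a surface is $2-\chi$. Implied constants are absolute, and we abbreviate
$$
\Psi(x)=\exp\bigl((\log x)^{2/3}\bigr).
$$
A \emph{polyhedral map} is a cellular embedding of a simple graph in which every face is bounded by a cycle, and the intersection of two distinct closed faces is empty, a vertex, or an edge. Its vertices have degree at least three. Its numbers of vertices, edges and faces are $f_0,f_1,f_2$.

A \emph{quadrangulation} is a cellular embedding of a bipartite multigraph, with vertices colored black and white, in which every facial walk has length four.

\begin{definition}[Clean quadrangulations]
A quadrangulation is \emph{clean} if its graph is simple, every vertex has degree at least three, and every $4$-cycle bounds a face.
\end{definition}

The following correspondence is standard.

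\begin{lemma}[Radial graphs]\label{lem:radial}
The black and white vertices of a clean quadrangulation are the vertices and faces of a polyhedral map on the same surface, with adjacency as incidence. Every polyhedral map arises in this way.
\end{lemma}
\begin{proof}
In a clean quadrangulation each face is bounded by a $4$-cycle. A path of length two lies on at most one face, because its middle vertex has degree at least three. Hence no two vertices have three common neighbors, and no two faces have the same pair of black vertices.

Draw the black diagonal of every face, and erase the white vertices and the old edges. The resulting graph is simple. Each white vertex becomes a face, bounded by a cycle through its neighbors. Two such faces share at most two vertices. If they share two, the corresponding $4$-cycle bounds a quadrilateral, whose diagonal is an edge of both faces.

Conversely, place a white vertex in each face of a polyhedral map, join it to the vertices of that face, and erase the old edges. A $4$-cycle corresponds to two faces with two common vertices. These faces share the edge between the two vertices, and the $4$-cycle bounds the quadrilateral containing that edge.
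\end{proof}

Exchanging the colors shows that the dual of a polyhedral map is polyhedral. We next recall the leading term of Brehm's bound \cite{Brehm1990}.

\begin{proposition}[The lower bounds]\label{prop:lower}
A polyhedral map with $\chi<0$ has $f_0+f_2\geq2(2|\chi|)^{2/3}$. Also, $\alpha(k)\geq(k-1)^2$.
\end{proposition}
\begin{proof}
Let $p_1,p_2,\ldots$ be the face lengths. Two adjacent vertices lie together on exactly two faces, and two nonadjacent vertices on at most one. Thus $\sum\binom{p_i}2-f_1\leq\binom{f_0}2$. Since $\sum p_i=2f_1$, this reads
$$
\sum p_i(p_i-2)\leq f_0(f_0-1).
$$
For a $\{k,k\}$-equivelar map we have $f_2=f_0$, and so $f_0\geq(k-1)^2$. In general, the Cauchy--Schwarz inequality gives $4f_1(f_1-f_2)\leq f_0^2f_2$. Add the same inequality for the dual map and put $y=f_0+f_2$. As $f_1=y+|\chi|$, we obtain
$$
8\chi^2\leq4f_1(2f_1-y)\leq f_0f_2\,y\leq y^3/4,
$$
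which is the first claim.
\end{proof}

We use voltage lifts as in \cite[Chapter 4]{GrossTucker1987}. Suppose that the edges of an embedded bipartite multigraph carry labels $\eta(e)$ in a finite group $G$. The \emph{lift} has vertices $(v,x)$ with $x\in G$. For each edge $e$ with black end $v$ and white end $w$, it has an edge from $(v,x)$ to $(w,x\eta(e))$. The lifted graph is embedded in a possibly disconnected branched cover of the surface, and vertex degrees are preserved. A face of length $p$ whose alternating product of labels has order $m$ lifts to faces of length $mp$.

\begin{definition}[Squares and flat labelings]
A \emph{square} is a closed walk $(e_1,e_2,e_3,e_4)$ that starts at a black vertex and in which cyclically consecutive edges are distinct. It is \emph{facial} if it is the boundary of a face, read from a black corner in either direction. It is \emph{closed under $\eta$} if
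$$
\eta(e_1)\eta(e_2)^{-1}\eta(e_3)\eta(e_4)^{-1}=1.
$$
A labeling of a quadrangulation is \emph{flat} if every facial square is closed under it.
\end{definition}

\begin{lemma}[Criterion for a clean lift]\label{lem:criterion}
Let $\eta$ be a flat labeling of a quadrangulation of minimum degree at least three. Suppose that parallel edges have distinct labels and that every square closed under $\eta$ is facial. Then every component of the lift is a clean quadrangulation.
\end{lemma}
\begin{proof}
The faces of the lift have length four by flatness, and its graph is simple by the first hypothesis. Distinct edges at a vertex of the lift have distinct projections, so a $4$-cycle projects to a square closed under $\eta$. This square is facial, and therefore so are its lifts.
\end{proof}

For the same reason, every connected unbranched cover of a clean quadrangulation is clean.

\section{The base quadrangulation}\label{sec:base}

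Write $[e_1,e_2,e_3,e_4]$ for a quadrilateral with these sides in order, whose corners $e_1e_2$ and $e_3e_4$ are white and whose corners $e_2e_3$ and $e_4e_1$ are black.

\begin{construction}[The quadrangulation $Q_N$]\label{con:base}
Let $N$ be a positive multiple of $4$. The edges of $Q_N$ are $a_{n,j}$, $b_{n,j}$ and $c_{n,j}$, where $n\in\Z_N$ and $j\in\{1,2,3,4\}$. For each $n$, take the six quadrilaterals
\begin{align}
&[a_{n,j},\,b_{n,j},\,a_{n+1,j},\,c_{n,j}]\qquad(j=1,2),\tag{F1}\label{eq:F1}\\
&[a_{n,j},\,c_{n,j},\,a_{n+1,j},\,b_{n,j}]\qquad(j=3,4),\tag{F2}\label{eq:F2}\\
&[b_{n,1},\,b_{n,3},\,b_{n,2},\,b_{n,4}],\qquad[c_{n,1},\,c_{n,3},\,c_{n,2},\,c_{n,4}].\tag{F3}\label{eq:F3}
\end{align}
Every edge occurs as a side exactly twice. Glue these two sides, matching the colors of their ends. The \emph{block} $\mathcal B_n$ consists of the sixteen edges $a_{n,j}$, $a_{n+1,j}$, $b_{n,j}$, $c_{n,j}$.
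\end{construction}

\begin{proposition}[Vertices of $Q_N$]\label{prop:vertices}
The quadrangulation $Q_N$ has four black and four white vertices, each of degree $3N$.
\end{proposition}
\begin{proof}
The gluing gives a connected closed surface, whose vertices are the cycles of corners. Following the white corners gives the sequences of edges
$$
\begin{array}{ll}
a_{n,1},\ b_{n,1},\ b_{n,3},\ a_{n+1,3},\qquad&a_{n,3},\ c_{n,3},\ c_{n,1},\ a_{n+1,1},\\
a_{n,2},\ b_{n,2},\ b_{n,4},\ a_{n+1,4},&a_{n,4},\ c_{n,4},\ c_{n,2},\ a_{n+1,2},
\end{array}
$$
and following the black corners gives
$$
\begin{array}{ll}
a_{n,1},\ c_{n,1},\ c_{n,4},\ a_{n+1,4},\qquad&a_{n,4},\ b_{n,4},\ b_{n,1},\ a_{n+1,1},\\
a_{n,2},\ c_{n,2},\ c_{n,3},\ a_{n+1,3},&a_{n,3},\ b_{n,3},\ b_{n,2},\ a_{n+1,2}.
\end{array}
$$
Three steps therefore increase $n$ by one and permute $j$, by $(13)(24)$ in the white case and by $(14)(23)$ in the black case. Since $N$ is even, each cycle closes after exactly $3N$ steps. There are $12N$ edges, so there are four cycles of each color.
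\end{proof}

Reducing $n$ modulo $4$ sends the faces and corners of $Q_N$ to those of $Q_4$. This lets one finite group control the squares inside all blocks, for all $N$.

\begin{lemma}[A labeling of $Q_4$]\label{lem:finitegroup}
There are a finite group $H$ and a flat labeling of $Q_4$ by elements of $H$ under which every closed square is facial.
\end{lemma}

This is a consequence of the residual finiteness of surface groups. The details are in Appendix~\ref{app:deferred}. We fix $H$, and let $\eta$ be the flat labeling of $Q_N$ that gives each edge the label of its reduction modulo $4$.

\begin{lemma}[Squares inside a block]\label{lem:local}
If a square of $Q_N$ is closed under $\eta$ and its edges lie in one block, then it is facial.
\end{lemma}
\begin{proof}
Reduction modulo $4$ is injective on the block $\mathcal B_n$. The square therefore reduces to a closed square of $Q_4$, which is facial. Every face contains an edge $b_{m,j}$ or $c_{m,j}$, so this face is one of the six with index $n$ modulo $4$. By injectivity, the original square bounds the corresponding face of $Q_N$ with index $n$.
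\end{proof}

\section{A sequence with only formal relations}\label{sec:sequence}

It remains to find a labeling under which every closed square lies in a block. It will be built from a sequence in a finite field of order $N^{1+o(1)}$, which we construct here.

\begin{definition}[Position forms and relations]
Let $T_n$, for $n\in\Z_N$, be indeterminates. The \emph{position forms} of index $n$ are
$$
T_n,\qquad\frac{3T_n+4T_{n+1}}7,\qquad4T_n-3T_{n+1}.
$$
A triple $(m_1,m_2,m_3)$ of nonzero integers is \emph{admissible} if its sum is zero and each $|m_i|$ is at most $M=10^6$. A \emph{relation} is an expression $m_1\lambda_1+m_2\lambda_2+m_3\lambda_3$, where the triple is admissible and the $\lambda_i$ are position forms, not necessarily distinct. It is \emph{formal} if it is the zero linear form over $\mathbb Q$.
\end{definition}

\begin{lemma}[Formal relations are local]\label{lem:formal}
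For each formal relation there is an $n$ such that its three position forms involve only $T_n$ and $T_{n+1}$.
\end{lemma}
\begin{proof}
Each form involves one variable or two consecutive variables, and each variable that occurs must occur in at least two of the three forms. Thus at most three variables occur. If there were three, the forms would give a triangle in the cycle on $\Z_N$, which is impossible as $N\geq4$. If there are two, then some form involves both, so they are consecutive.
\end{proof}

We need the following form of Behrend's construction \cite{Behrend1946}. Its proof is recalled in Appendix~\ref{app:deferred}.

\begin{lemma}[Behrend sets]\label{lem:behrend}
For every integer $m\geq2$ there are a prime $\ell\leq m\exp(O(\sqrt{\log m}))$ and a set $B\subseteq\F_\ell$ of size $m$ with the following property. If $(m_1,m_2,m_3)$ is admissible and $x_1,x_2,x_3\in B$ satisfy $m_1x_1+m_2x_2+m_3x_3=0$, then $x_1=x_2=x_3$.
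\end{lemma}

\begin{proposition}[The sequence]\label{prop:sequence}
For every sufficiently large multiple $N$ of $4$, there are a finite field $\F$ of characteristic $\ell$ and a sequence $(t_n)_{n\in\Z_N}$ in $\F$ such that
$$
10^8<\ell\leq\Psi(N)^{O(1)},\qquad|\F|\leq N\,\Psi(N)^{O(1)},
$$
and every relation that vanishes at $(t_n)$ is formal.
\end{proposition}
\begin{proof}
Put $d=\lceil(\log N)^{1/3}\rceil$ and $m=\lceil N^{1/d}\rceil$, and take $\ell$ and $B$ from Lemma~\ref{lem:behrend}. For large $N$ we have $\ell\geq m>\max(d,10^8)$. Let $\F$ be the field of order $\ell^{d+14}$. Then
$$
\log\ell\leq\frac{\log N}d+O\bigl((\log N)^{1/3}\bigr),
\qquad
\log|\F|\leq\log N+O\bigl((\log N)^{2/3}\bigr),
$$
as required. Relations are $\F_\ell$-linear, so we may identify $\F$ with $\F_\ell^{d+1}\times\F_\ell^{13}$ and write $t_n=(x_n,y_n)$.

We first choose the $x_n$. The words of $B^d$ can be listed so that consecutive words differ in exactly one coordinate. Indeed, for each value of the last coordinate we run through such a list for $B^{d-1}$, alternately forward and backward. Take the first $N/2$ words of the list. Run through them forward with one element of $B$ appended, and then backward with a different element appended. This gives $N$ distinct words $x_n\in B^{d+1}$ such that $x_n$ and $x_{n+1}$ differ in exactly one coordinate for every $n\in\Z_N$.

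Call a relation \emph{dangerous} if it vanishes at $(x_n)$ and is not formal. Let its forms $\lambda_i$ have indices $n_i$. The coefficients of $\lambda_i$ sum to one, so its value at $(x_n)$ agrees with $x_{n_i}$ outside the one coordinate in which $x_{n_i}$ and $x_{n_i+1}$ differ. Hence
$$
m_1x_{n_1}+m_2x_{n_2}+m_3x_{n_3}
$$
is zero in all but at most three coordinates. By the choice of $B$, the three words agree in all but at most three coordinates. Each of the three indices therefore leaves at most $((d+1)\ell)^3\leq\ell^6$ possibilities for each of the other two. Given the indices, the number of choices of forms and coefficients is bounded. So each variable occurs in $O(\ell^{12})$ dangerous relations, which is fewer than $\ell^{13}$ for large $N$.

Now choose $y_0,\ldots,y_{N-1}\in\F_\ell^{13}$ in order. After multiplication by $7$, a dangerous relation is a nonzero integer linear form with coefficients of absolute value at most $84M<\ell$. It is therefore nonzero modulo $\ell$. When we reach the last variable with a nonzero coefficient, exactly one value makes the relation vanish. Fewer than $\ell^{13}$ values are excluded at each step, so we can arrange that no dangerous relation vanishes at $(y_n)$. A relation that vanishes at both $(x_n)$ and $(y_n)$ is then formal.
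\end{proof}

\section{The cone labeling}\label{sec:cone}

Fix $N$, $\F$ and $(t_n)$ as in Proposition~\ref{prop:sequence}.

\begin{construction}[The cone labeling]\label{con:cone}
Let $(r_1,r_2,r_3,r_4)=(2,9,6,7)$. Give each edge $e$ of $Q_N$ a positive integer $u(e)$ and a position $\tau(e)\in\F$ as follows.
$$
\begin{array}{c|c|c|c}
e&u(e)&\text{values for }j=1,2,3,4&\tau(e)\\ \hline
a_{n,j}&5r_j&10,\ 45,\ 30,\ 35&t_n\\
b_{n,j}&7r_j&14,\ 63,\ 42,\ 49&(3t_n+4t_{n+1})/7\\
c_{n,j}&r_j&2,\ 9,\ 6,\ 7&4t_n-3t_{n+1}
\end{array}
$$
The last column assigns a position form to each edge. In the additive group $A=\F_\ell\times\F\times\F$, put
$$
\varphi(e)=u(e)^2\,\bigl(1,\ \tau(e),\ \tau(e)^2\bigr).
$$
\end{construction}

\begin{lemma}[Flatness and injectivity]\label{lem:flat}
The labeling $\varphi$ is flat and injective.
\end{lemma}
\begin{proof}
For the faces \eqref{eq:F1} and \eqref{eq:F2}, write $t=t_n$ and $t'=t_{n+1}$. After division by $r_j^2$, the three coordinates of the required equation are
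\begin{align*}
25+25&=49+1,\\
25t+25t'&=7(3t+4t')+(4t-3t'),\\
25t^2+25t'^2&=(3t+4t')^2+(4t-3t')^2.
\end{align*}
The four sides of a face \eqref{eq:F3} have the same position, and $2^2+9^2=6^2+7^2$. Thus $\varphi$ is flat.

Suppose that $\varphi(e)=\varphi(e')$. Since $\ell>63^2$, we have $u(e)=u(e')$ and $\tau(e)=\tau(e')$. The twelve values of $u$ are distinct, so $e$ and $e'$ have the same letter and the same $j$. If $\lambda$ and $\lambda'$ are their position forms, then the relation $\lambda+\lambda-2\lambda'$ vanishes at $(t_n)$. It is formal, so $\lambda=\lambda'$ and $e=e'$.
\end{proof}

\begin{proposition}[Closed squares lie in blocks]\label{prop:blocks}
The edges of every square closed under $\varphi$ lie in one block.
\end{proposition}
\begin{proof}
Let $(e_1,e_2,e_3,e_4)$ be the square, so that
\begin{equation}\label{eq:closed}
\varphi(e_1)+\varphi(e_3)=\varphi(e_2)+\varphi(e_4).
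\end{equation}
Write $u_i$, $\tau_i$ and $\lambda_i$ for the integer, position and position form of $e_i$. Since $\ell>2\cdot63^2$, the first coordinate of \eqref{eq:closed} gives an equality of integers
$$
s:=u_1^2+u_3^2=u_2^2+u_4^2.
$$
Applying $(X,Y,Z)\mapsto XZ-Y^2$ to both sides of \eqref{eq:closed} gives $u_1^2u_3^2(\tau_1-\tau_3)^2=u_2^2u_4^2(\tau_2-\tau_4)^2$. As $\F$ is a field, there is a sign $\varepsilon$ with
$$
u_2u_4(\tau_2-\tau_4)=\varepsilon u_1u_3(\tau_1-\tau_3).
$$
The second coordinate of \eqref{eq:closed} says that $s\tau_2=u_1^2\tau_1+u_3^2\tau_3+u_4^2(\tau_2-\tau_4)$. Multiplying by $u_2$ and substituting, we obtain
\begin{equation}\label{eq:threeterm}
su_2\,\tau_2=u_1(u_1u_2+\varepsilon u_3u_4)\,\tau_1+u_3(u_2u_3-\varepsilon u_1u_4)\,\tau_3.
\end{equation}
The two integer coefficients on the right sum to $su_2$, and all three have absolute value at most $2\cdot63^3<M$.

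We claim that no coefficient is zero. If that of $\tau_1$ is zero, then $u_1u_2=u_3u_4$. The positive vectors $(u_1,u_3)$ and $(u_4,u_2)$ are then proportional and of equal length, so $u_2=u_3$. Equation \eqref{eq:threeterm} gives $\tau_2=\tau_3$, and Lemma~\ref{lem:flat} gives $e_2=e_3$. In the same way, if the coefficient of $\tau_3$ is zero then $e_2=e_1$. Both conclusions contradict the definition of a square.

Thus \eqref{eq:threeterm} is a relation among $\lambda_1,\lambda_2,\lambda_3$ that vanishes at $(t_n)$. It is formal by Proposition~\ref{prop:sequence}. By Lemma~\ref{lem:formal}, these three forms involve only $T_n$ and $T_{n+1}$ for some $n$. The same argument with $e_2$ and $e_4$ exchanged shows that $\lambda_4$ is a rational combination of $\lambda_1$ and $\lambda_3$. So all four forms involve only $T_n$ and $T_{n+1}$, which means that all four edges lie in $\mathcal B_n$.
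\end{proof}

\begin{proposition}[Degrees divisible by twelve]\label{prop:twelve}
For every sufficiently large multiple $k$ of $12$, there is a clean $k$-regular quadrangulation with at most $k^2\Psi(k)^{O(1)}$ vertices.
\end{proposition}
\begin{proof}
Let $N=k/3$, and label $Q_N$ by $(\varphi,\eta)$ in the group $A\times H$. This labeling is flat and injective. A closed square lies in a block by Proposition~\ref{prop:blocks}, and is then facial by Lemma~\ref{lem:local}. By Lemma~\ref{lem:criterion}, every component of the lift is clean. By Proposition~\ref{prop:vertices}, it is $k$-regular and has at most
$$
8|H|\,\ell\,|\F|^2\leq k^2\Psi(k)^{O(1)}
$$
vertices.
\end{proof}

\section{Other degrees, other surfaces, and final assembly}\label{sec:assembly}

\subsection{Raising the degree}

\begin{lemma}[Raising the degree by one]\label{lem:raise}
Let $Q$ be a clean $k$-regular quadrangulation with $k\geq4$. Then there is a clean $(k+1)$-regular quadrangulation with at most eight times as many vertices.
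\end{lemma}
\begin{proof}
The graph of $Q$ is regular and bipartite, so it has a perfect matching $P$. A face contains at most two edges of $P$, so each edge of $P$ shares a face with at most two others. We choose nonzero elements $\kappa(e)\in\Z_2^3$, for $e\in P$, that sum to zero and are distinct on edges sharing a face. To do so, set aside two edges of $P$ that share no face, which exist since $|P|\geq4$, and treat the others greedily. The last two values must have the form $x$ and $x+\sigma$ for a known $\sigma$, and at most six of the eight choices of $x$ are excluded.

Form $Q^+$ by replacing each $e\in P$ with two parallel edges that bound a digon. We label the edges of $Q^+$ in $\Z_2^3$ so that the sum around the digon of $e$ is $\kappa(e)$ and the sum around each quadrilateral is zero. For this, take a rooted spanning tree of the dual graph, put zero on all other edges, and label the tree edges from the leaves inward. The root face also receives the correct sum, because both the actual and the prescribed face sums add up to zero.

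In the lift, the digons and quadrilaterals all become faces of length four. The graph is $(k+1)$-regular, and it is simple because each $\kappa(e)$ is nonzero. A $4$-cycle of the lift projects to a square of $Q^+$ with label sum zero.

Suppose that this square repeats a vertex. It then consists of two closed walks of length two at that vertex, each using a pair of parallel edges. There is only one such pair at each vertex, so the square runs twice around a digon. Its lift bounds a face.

Otherwise the square corresponds to a $4$-cycle of $Q$, and hence to a face of $Q$. It is obtained from the corresponding quadrilateral of $Q^+$ by replacing at most two sides with their parallel edges. A replacement would change the label sum by $\kappa(e)$ or by $\kappa(e)+\kappa(e')$, where $e$ and $e'$ share a face. These elements are nonzero, so no side is replaced, and again the lift bounds a face. Every component of the lift is therefore clean.
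\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivelar}]
Apply Proposition~\ref{prop:twelve} with degree $12\lfloor k/12\rfloor$, and then apply Lemma~\ref{lem:raise} at most eleven times. If the resulting surface is nonorientable, pass to its orientable double cover. We obtain a clean orientable $k$-regular quadrangulation with at most $k^2\Psi(k)^{O(1)}$ vertices. Lemma~\ref{lem:radial} turns it into the required map, and Proposition~\ref{prop:lower} gives the lower bound on $\alpha(k)$.
\end{proof}

\subsection{Reaching every surface}

Let $\mu(\Sigma)$ be the least value of $f_0+f_2$ among the polyhedral maps on $\Sigma$ that have a triangular face. Placing a new vertex in a face and joining it to all vertices of that face keeps a map polyhedral. We call this \emph{starring} the face. Starring a $p$-gon increases $f_0+f_2$ by $p$.

\begin{lemma}[Connected sums]\label{lem:sum}
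For all surfaces $\Sigma$ and $\Sigma'$, we have $\mu(\Sigma\mathbin{\#}\Sigma')\leq\mu(\Sigma)+\mu(\Sigma')$.
\end{lemma}
\begin{proof}
Take optimal maps and star a triangle of the first. Remove one triangular face from each map and identify the two boundaries. The graph is simple, a triangular face remains, and the total of $f_0+f_2$ has changed by $3-5<0$. Two faces from the same map meet as before. A remaining face of either map meets the identified triangle in a vertex, in an edge, or not at all. Hence the same is true of the intersection of two faces from different maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $f_1-|\chi|=f_0+f_2$, the lower bound is Proposition~\ref{prop:lower}. For the upper bound, let $g$ be the Euler genus of $\Sigma$. It suffices to prove that $\mu(\Sigma)\leq g^{2/3}\Psi(g)^{O(1)}$.

By Theorem~\ref{thm:equivelar}, there are a constant integer $k_0\geq8$ and a number $1\leq K\leq\Psi(g)^{O(1)}$ with the following property. For $k_0\leq k\leq g$, some orientable surface $\Sigma_k$ carries a $\{k,k\}$-equivelar polyhedral map with $n_k\leq k^2K$ vertices. The Euler genus of $\Sigma_k$ is $g_k=2+n_k(k-4)/2$, which lies between $kn_k/4$ and $kn_k$. After starring one face, we get
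$$
g_k\leq k^3K,\qquad\mu(\Sigma_k)\leq2n_k+k\leq3n_k\leq\frac{12g_k}k.
$$

Start with $r=g$ if $\Sigma$ is orientable and with $r=g-1$ otherwise. While $r\geq k_0^3K$, put $k=\lfloor(r/K)^{1/3}\rfloor$, take $\lfloor r/g_k\rfloor$ copies of $\Sigma_k$, and replace $r$ by its remainder modulo $g_k$. The values of $\mu$ on these copies add up to at most
$$
\frac{12r}k\leq24K^{1/3}r^{2/3}.
$$
Since $g_k\leq r$, the remainder is less than $r/2$. The total over all steps is therefore $O(K^{1/3}g^{2/3})$.

At the end $r<k_0^3K$. In the orientable case $r$ is even, and we add $r/2$ tori. In the nonorientable case we add $r+1$ projective planes. These contribute $O(K)$ in total. The connected sum of all the pieces has the Euler genus and orientability of $\Sigma$, so it is homeomorphic to $\Sigma$. Lemma~\ref{lem:sum} now gives $\mu(\Sigma)=O(K^{1/3}g^{2/3}+K)$, as required.
\end{proof}

\section{Further Directions}\label{sec:further}

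The main remaining question is whether $E(\Sigma)-|\chi|$ can be $O(|\chi|^{2/3})$. The next proposition connects it with a problem in extremal graph theory.

\begin{proposition}\label{prop:barrier}
For every polyhedral map there is a graph with $f_0+f_2$ vertices and at least $4f_1/17$ edges in which each edge lies in exactly one $4$-cycle.
\end{proposition}
\begin{proof}
The clean quadrangulation of Lemma~\ref{lem:radial} has $f_0+f_2$ vertices and $f_1$ faces. A ball of radius two in its dual graph contains at most $17$ faces. We can therefore choose at least $f_1/17$ faces at pairwise distance at least three. Keep only the edges of these faces. Every $4$-cycle that remains bounds a face. An unchosen face is adjacent to at most one chosen face and does not have the same boundary, so it has lost an edge.
\end{proof}

Solymosi's sparse removal conjecture, in the case of the $4$-cycle, asserts that such a graph on $n$ vertices has $o(n^{3/2})$ edges. Timmons and Verstra\"ete disproved the conjecture for other bipartite graphs \cite{TV2015}, but as far as we know this case is open. If it holds, then both $(E(\Sigma)-|\chi|)/|\chi|^{2/3}$ and $\alpha(k)/k^2$ tend to infinity. For large $k$ this would prove Datta's conjecture \cite{Datta2005} that $\alpha(k)>(k-1)^2$ whenever $k\geq7$. In the other direction, one may hope to lower the exponent $2/3$ of the logarithm in our bounds to Behrend's $1/2$.

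One can also ask about maps with $p$-gonal faces and vertices of degree $q\geq p$. The count in Proposition~\ref{prop:lower} shows that such a polyhedral map has at least $q(p-2)+1$ vertices. Do $(pq)^{1+o(1)}$ vertices always suffice?

\section*{Declaration of AI Use}
This paper was written by an AI system. No proof in it depends on a computer calculation.

\appendix

\section{Deferred proofs}\label{app:deferred}

\subsection{Proof of Lemma~\ref{lem:finitegroup}}
\begin{proof}
The surface of $Q_4$ has Euler characteristic $8-48+24<0$. Its universal cover is therefore a plane, quadrangulated with all degrees equal to $12$. A cycle of length $L$ in this plane bounds a disc $D$, and Euler's formula for $D$ gives
$$
\sum_{v\text{ interior}}(4-\deg_Dv)+\sum_{v\text{ on the boundary}}(3-\deg_Dv)=4.
$$
The interior terms are negative and the boundary terms are at most one. Hence $L\geq4$. If $L=4$, then $D$ has no interior vertex and no chord, so it is a single face. A contractible square of $Q_4$ lifts to a square in the plane. As there are no cycles of length two, this lift is a $4$-cycle and bounds a face. Thus every contractible square of $Q_4$ is facial.

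Fix a root and a spanning tree of $Q_4$. Label each edge by the homotopy class of the loop that follows the tree to its black end, crosses it, and returns along the tree. The alternating product of labels on a square is trivial exactly when the square is contractible, that is, exactly when it is facial. The fundamental group of a surface is residually finite \cite{Hempel1972}, which means that any finite set of nontrivial elements remains nontrivial in some finite quotient. Let $H$ be such a quotient for the products on the finitely many nonfacial squares, and project the labels to $H$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:behrend}}
\begin{proof}
Put $s=\lceil\sqrt{\log m}\,\rceil+2$ and $r=\lceil(sm)^{1/(s-2)}\rceil$. The squared length takes at most $sr^2$ values on $\{0,\ldots,r-1\}^s$, so at least $r^{s-2}/s\geq m$ of these vectors lie on one sphere. Read $m$ of them as digit strings in base $Mr$. This gives a set $B$ of nonnegative integers below
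$$
X=(Mr)^s\leq m\exp\bigl(O(\sqrt{\log m})\bigr).
$$
Choose a prime $\ell$ with $MX<\ell\leq2MX$, and regard $B$ as a subset of $\F_\ell$.

After reordering, an admissible equation has the form $px+qy=(p+q)z$ with $p,q\geq1$ and $p+q\leq M$. For $x,y,z\in B$ both sides are less than $\ell$, so a solution modulo $\ell$ is a solution in the integers. No carries occur, so the digit vectors satisfy the same equation. They lie on a sphere, and strict convexity gives $x=y=z$.
\end{proof}

\end{document}
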